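# A short proof of the hitting time theorem for integer homology of random complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newman and Paquette proved that in the $d$-dimensional Linial–Meshulam process, with high probability, $H_{d-1}(\,\cdot\,;\mathbb Z)$ vanishes exactly when the last isolated $(d-1)$-dimensional face is covered. We give a short, self-contained proof for every $d\ge2$. It works directly over $\mathbb Z$, with no reduction modulo primes and no enumeration of cocycles.

## 1. Introduction

Fix $d\ge 2$. Call the $(d+1)$-subsets of $[n]$ *faces* and the $d$-subsets *facets*. The Linial–Meshulam process starts from the complete $(d-1)$-dimensional complex on $[n]$ and adds the faces in uniformly random order. In the binomial model $Y_d(n,p)$, each face is instead present independently with probability $p$. A facet is *isolated* if no face of the complex contains it. "Whp" means with probability tending to $1$ as $n\to\infty$.

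**Theorem 1** (Newman–Paquette [NP]). *Fix $d\ge2$. Whp, the first complex in the Linial–Meshulam process with no isolated facet is also the first with $H_{d-1}(\,\cdot\,;\mathbb Z)=0$.*

### Previous work

Linial and Meshulam [LM] and Meshulam and Wallach [MW] found the threshold $p=d\log n/n$ for a fixed finite coefficient group. Hitting time results over $\mathbb Z/2$ are in [KP, CDKS]. Over $\mathbb Z$, Hoffman, Kahle and Paquette [HKP] proved vanishing for $p\ge 80d\log n/n$, and Łuczak and Peled [ŁP] proved Theorem 1 for $d=2$.

To my knowledge, [NP] is the only previous proof for $d\ge3$. It takes a union bound over possible supports of cocycles, in three ranges of size, and for large supports also over primes. It uses the coisoperimetric inequality and the hypergraph domination lemma of [MW], a determinant bound on torsion, and an argument passing from fields to $\mathbb Z$.

### What is new

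The contribution is a simpler proof of Theorem 1, which uses none of those results. Its main step is an induction on $j=0,\dots,d-1$. We show that very early in the process, for every set of $j$ vertices, almost all faces containing that set have null-homologous boundary. After this, a union bound over *pairs* of facets finishes the proof.

The argument also gives the following at no extra cost. It was proved in [NP] for $c>d-\frac12$, so the range here is larger for every $d\ge3$.

**Theorem 2.** *Fix $d\ge2$ and $c>(d+1)/2$. If $p\ge c\log n/n$, then whp $H_{d-1}(Y_d(n,p);\mathbb Z)$ is free abelian, of rank equal to the number of isolated facets.*

### Credit for ideas

Over a field, only few steps of the process can change the homology, so soon only few faces are able to change it. This idea is from [HKP] and [ŁP]. We apply it over $\mathbb Z$, and locally around each small set of vertices.

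Averaging over the apex of a cone appears in [MW], and cones are used to spread null-homology in [ŁP]. Both [ŁP] and [NP] finish by showing that exceptional facets are not adjacent. Lemma 3 is the classical pigeonhole argument for sets with distinct subset sums; see for example [LY].

## 2. Set-up

We sample with replacement. Let $x_1,x_2,\dots$ be independent uniform elements of $[n]^{d+1}$. Let $Y_t$ consist of the complete $(d-1)$-skeleton and the faces given by those of $x_1,\dots,x_t$ that have distinct entries. Each step draws any given face with probability
$$q=(d+1)!/n^{d+1}.$$
Deleting the steps at which nothing changes gives the Linial–Meshulam process. So it suffices to prove Theorem 1 for $(Y_t)$. Throughout, $n$ is large.

For $x\in[n]^{d+1}$, let $\partial x$ be the boundary of the oriented simplex $x$, with $\partial x=0$ if $x$ has a repeated entry. Permuting the entries of $x$ multiplies $\partial x$ by the sign of the permutation. Sets are read as tuples in increasing order.

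Since the full simplex is acyclic, the elements $\partial x$ generate the group $Z$ of integral $(d-1)$-cycles. We have
$$H_{d-1}(Y_t;\mathbb Z)=Z/B_t,\qquad\text{where } B_t=\langle\partial x_1,\dots,\partial x_t\rangle .$$

Write $x^{i\to v}$ for the tuple $x$ with its $i$th entry replaced by $v$. For all $x\in[n]^{d+1}$ and $v\in[n]$,
$$\partial x=\sum_{i=1}^{d+1}\partial x^{i\to v}.\tag{1}$$
This is the identity $\partial\partial(v,x)=0$. It remains valid with repeated entries, because the boundary formula is alternating.

Call $x$ *alive at time $t$* if $\partial x\notin B_t$. For $0\le j\le d-1$, define
$$D_j(t)=\max_{\rho\in[n]^j}\ \frac{\#\{y\in[n]^{d+1-j}:\ (\rho,y)\text{ is alive at time }t\}}{n^{d+1-j}},$$
and put $D_{-1}(t)=0$.

## 3. Two deterministic lemmas

The first lemma replaces dimension counting when there is no field.

**Lemma 3.** *There is a constant $C=C(d)$ with the following property. Let $S$ be a set of at most $N$ elements of an abelian group, where $N\geq1$. Suppose that each of $a_1,\dots,a_k$ is a sum of at most $d+1$ elements of $S$, repetitions allowed, and that $a_i\notin\langle a_1,\dots,a_{i-1}\rangle$ for every $i$. Then $k\le CN$.*

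*Proof.* The $2^k$ subset sums of $a_1,\dots,a_k$ are distinct. Indeed, if two subsets had the same sum, the largest index $i$ at which they differ would satisfy $a_i\in\langle a_1,\dots,a_{i-1}\rangle$. Each subset sum is a sum of at most $(d+1)k$ elements of $S$. Counting multisets gives
$$2^k\le\binom{N+(d+1)k}{N}\le\Big(e\big(1+(d+1)k/N\big)\Big)^N.$$
So $r=k/N$ satisfies $2^r\le e(1+(d+1)r)$, which bounds $r$ in terms of $d$. ∎

The second lemma expresses most boundaries through $\rho$ in terms of the much smaller family of boundaries through both $\rho$ and one further vertex $v$.

**Lemma 4.** *Let $0\le j\le d$, $\rho\in[n]^j$ and $t\ge0$. There are a vertex $v$ and a set $G\subseteq[n]^{d+1-j}$ of density at least $1-jD_{j-1}(t)$, both depending only on $\rho$ and $Y_t$, such that*
$$\partial(\rho,y)\equiv\sum_{i=1}^{d+1-j}\partial(\rho,y^{i\to v})\pmod{B_t}\qquad\text{for all }y\in G.\tag{2}$$

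*Proof.* By (1), the two sides of (2) differ by $\sum_{i=1}^j\partial(\rho^{i\to v},y)$. Choose $v$ and $y$ uniformly and independently. Each tuple $(\rho^{i\to v},y)$ has $j-1$ fixed entries, and its other entries are independent and uniform. So it is alive at time $t$ with probability at most $D_{j-1}(t)$.

Hence the congruence fails with probability at most $jD_{j-1}(t)$. Fix a vertex $v$ that does at least as well as the average, and let $G$ be the set of $y$ for which the congruence holds. ∎

## 4. Few tuples stay alive

Put $\varepsilon=(\log n)^{-1/4}$ and $T=\lceil n^d\sqrt{\log n}\,\rceil$.

**Proposition 5.** *Whp $D_{d-1}(dT)\le d!\,\varepsilon$.*

*Proof.* We show that for each $j=0,\dots,d-1$, whp
$$D_j\big((j+1)T\big)\le jD_{j-1}(jT)+\varepsilon.\tag{3}$$
Induction then gives $D_j((j+1)T)\le(j+1)!\,\varepsilon$, as required.

Let $t=jT$ and condition on $x_1,\dots,x_t$. Fix $\rho\in[n]^j$, and take $v$ and $G$ from Lemma 4. For $s\ge t$, let $A_s$ be the set of tuples $(\rho,y)$ with $y\in G$ that are alive at time $s$. These sets decrease with $s$. Call a step $s>t$ a *hit* if $x_s\in A_{s-1}$.

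*There are few hits.* In the group $Z/B_t$, let $S$ be the set of classes of those $\partial(\rho,w)$ in which some entry of $w$ equals $v$. Then
$$|S|\le N:=(d+1)n^{d-j}.$$
If $s$ is a hit, then by (2) the class of $\partial x_s$ is a sum of at most $d+1$ elements of $S$. It lies outside the subgroup $B_{s-1}/B_t$, which contains the classes from all earlier hits. By Lemma 3, there are at most $CN$ hits.

*So $A_s$ must become small.* Let $E_s$ be the event that $|A_s|>\varepsilon n^{d+1-j}$. Let $h_s$ be the number of hits up to time $s$, and put $W_s=2^{-h_s}\mathbf 1_{E_s}$. Given any history in which $E_{s-1}$ holds, step $s$ is a hit with probability at least $\varepsilon n^{-j}$. Since $E_s\subseteq E_{s-1}$, it follows that
$$\mathbb E W_s\le\big(1-\tfrac12\varepsilon n^{-j}\big)\,\mathbb E W_{s-1}.$$
Using $W_t\le1$ and $h_{t+T}\le CN$, we obtain
$$\Pr(E_{t+T})\le2^{CN}\,\mathbb E W_{t+T}\le\exp\Big(n^{d-j}\big(C(d+1)-\tfrac12(\log n)^{1/4}\big)\Big)\le e^{-n},$$
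where the last step uses $j\le d-1$.

There are only $n^j$ choices of $\rho$, so whp $E_{t+T}$ fails for all of them. Every tuple $(\rho,y)$ alive at time $t+T$ either has $y\notin G$ or lies in $A_{t+T}$. This proves (3). ∎

## 5. Only the isolated facets remain

Fix a constant $\gamma$ with $(d+1)/2<\gamma<d$, which is possible since $d\ge2$. Put
$$t_0=dT,\qquad m=\Big\lceil\frac{\gamma\log n}{qn}\Big\rceil.$$
Then $m=\Theta(n^d\log n)$, so $t_0=o(m)$. Let $I_t$ be the set of isolated facets of $Y_t$.

**Proposition 6.** *Whp, $H_{d-1}(Y_t;\mathbb Z)\cong\mathbb Z^{I_t}$ for all $t\ge m$ simultaneously.*

*Proof.* Condition on $x_1,\dots,x_{t_0}$, and assume the conclusion of Proposition 5.

*Step 1: one generator for each facet.* Apply Lemma 4 at time $t_0$, with $j=d$ and with $\rho$ a facet $\tau$. The sum in (2) now has the single term $z_\tau:=\partial(\tau,v)$, which does not depend on $y$. So there is a set $G_\tau\subseteq[n]$ with $|G_\tau|\ge(1-d\cdot d!\,\varepsilon)n$ such that
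$$\partial(\tau,y)\equiv z_\tau\pmod{B_{t_0}}\qquad\text{for all }y\in G_\tau.\tag{4}$$

Let $\sigma$ be any face. Since $\varepsilon\to0$, the $d+1$ sets $G_\tau$ with $\tau\subset\sigma$ have a common vertex. Applying (1) with that vertex, and then (4), gives
$$\partial\sigma\equiv\sum_{\tau\subset\sigma}\pm z_\tau\pmod{B_{t_0}}.\tag{5}$$
In particular, the $z_\tau$ generate $Z/B_t$ for every $t\ge t_0$.

*Step 2: a union bound over pairs.* Call the faces $\tau\cup\{y\}$ with $y\in G_\tau\setminus\tau$ *useful for $\tau$*. There are $(1-o(1))n$ of them, uniformly in $\tau$. Call $\tau$ *missed* if none of them is drawn in steps $t_0+1,\dots,m$. By (4), $z_\tau\in B_m$ unless $\tau$ is missed.

At most one face is useful for both of two given distinct facets. So both are missed with probability at most
$$\big(1-(2-o(1))nq\big)^{m-t_0}\le n^{-2\gamma+o(1)}.$$
Only $O(n^{d+1})$ pairs of facets lie in a common face, and $2\gamma>d+1$. Hence whp **no $(d+1)$-subset of $[n]$ contains two missed facets**. Assume this from now on.

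*Step 3: conclusion.* Let $t\ge m$. If $\tau$ is missed and $\sigma$ is any face containing it, then all the other terms of (5) lie in $B_t$. Thus
$$z_\tau\equiv\pm\partial\sigma\pmod{B_t}.\tag{6}$$
If $\tau$ is not isolated in $Y_t$, we may choose $\sigma\in Y_t$, and then $z_\tau\in B_t$. Therefore $Z/B_t$ is generated by the $z_\tau$ with $\tau\in I_t$.

Reading off the coefficients of a cycle on the isolated facets defines a homomorphism $Z/B_t\to\mathbb Z^{I_t}$. Every isolated facet is missed, so no face contains two of them. By (6), the homomorphism sends each generator $z_\tau$, $\tau\in I_t$, to plus or minus the basis vector indexed by $\tau$. It is therefore an isomorphism. ∎

**Proof of Theorem 1.** We first check that whp $I_m\ne\emptyset$, by the usual second moment argument. A given set of $k\le2n$ faces is avoided in the first $m$ steps with probability
$$(1-kq)^m=(1+o(1))\,n^{-\gamma k/n}.$$
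A facet lies in $n-d$ faces. For two distinct facets, the number of faces containing at least one of them is $2(n-d)$ or $2(n-d)-1$. So $X=|I_m|$ satisfies
$$\mathbb EX=(1+o(1))\binom nd n^{-\gamma}\to\infty,\qquad \mathbb E[X(X-1)]=(1+o(1))(\mathbb EX)^2.$$
By Chebyshev's inequality, $X>0$ whp.

Suppose this holds, together with the conclusion of Proposition 6. Then $I_m\neq\emptyset$ and $B_m\ne Z$, so by monotonicity both hitting times exceed $m$. For $t\ge m$, we have $H_{d-1}(Y_t;\mathbb Z)=0$ if and only if $I_t=\emptyset$. So the two hitting times are equal. ∎

**Proof of Theorem 2.** We may assume $p<1$, and we choose $\gamma$ above so that also $\gamma<c$. Let $L$ be a Poisson variable, independent of the process, with mean
$$\lambda=\frac{-\log(1-p)}{q}\ge\frac{c\log n}{qn}.$$
In the first $L$ steps, the numbers of times the different faces are drawn are independent Poisson variables of mean $\lambda q$. So $Y_L$ has the distribution of $Y_d(n,p)$. Since $c>\gamma$, Chebyshev's inequality gives $L\ge m$ whp, and Proposition 6 applies. ∎
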